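\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title[Exceptional sets for restricted projections]{A dimension-free exceptional set estimate for restricted families of projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider the projections of a Borel set $A\subseteq\R^n$ onto the lines spanned by a nondegenerate curve. It is shown that the projections have positive length outside a set of parameters of dimension at most $18\exp(-c\sqrt{\log\alpha/\log\log\alpha})$, where $\alpha=\dim A>3$ and $c>0$ is an absolute constant. The corresponding estimate is proved for osculating planes of every rank, and for absolute continuity of projected measures. The proof turns the entropy of jets into a solution of a kinetic equation.
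\end{abstract}
\maketitle

\section{Introduction}

Fix an interval $I$ and a $C^n$ curve $\gamma:I\to S^{n-1}$ which is nondegenerate, meaning that $\gamma,\gamma',\dots,\gamma^{(n-1)}$ are everywhere linearly independent. For $1\le m<n$, write $\pi_\theta$ for the orthogonal projection of $\R^n$ onto
\[ V_\theta=\operatorname{span}\{\gamma(\theta),\dots,\gamma^{(m-1)}(\theta)\}. \]
F\"assler and Orponen \cite{FO} conjectured for $n=3$ that $\dim\pi_\theta(A)=\min\{\dim A,m\}$ for a.e.\ $\theta$, where $\dim$ is Hausdorff dimension. This was proved in \cite{KOV,PYZ,GGM,GGGHMW}, and for smooth curves in every dimension by Gan, Guo and Wang \cite{GGW}. For $n=3$ and $m=1$, Harris \cite{harris} showed that a set of dimension $\alpha>1$ has projections of positive length outside a set of parameters of dimension at most $(4-\alpha)/3$. He later obtained $(3-\alpha)/2$ for the model circle \cite{harris2}; see Xie \cite{xie} for a related Furstenberg set estimate.

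These bounds, like Falconer's bound for the full Grassmannian \cite{falconer}, become small only when $A$ nearly fills the ambient space. As $n$ grows, a curve is an increasingly thin subset of the sphere, and it is not clear that a large value of $\dim A$ should by itself force the exceptional set to be small. The following theorem shows that it does, at a rate faster than any power of $1/\log\dim A$.

\begin{theorem}\label{maintheorem}
There is an absolute constant $c>0$ such that, for all $n$, $m$ and $\gamma$ as above, every analytic set $A\subseteq\R^n$ with $\alpha=\dim A>3$ satisfies
\[ \dim\{\theta\in I:\mathcal H^m(\pi_\theta(A))=0\}\le 18m\exp\left(-c\sqrt{\frac{\log\alpha}{\log\log\alpha}}\right). \]
\end{theorem}

For a Borel measure $\mu$, put $c_\alpha(\mu)=\sup_{z,r}r^{-\alpha}\mu(B(z,r))$, and denote its image under $\pi_\theta$ by $\pi_{\theta\#}\mu$. Frostman's lemma reduces Theorem~\ref{maintheorem} to the next statement.

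\begin{theorem}\label{projmeasure}
If $\alpha\ge3$ and $\mu$ is a Borel measure on $\R^n$ with $c_\alpha(\mu)<\infty$, then
\[ \dim\{\theta\in I:\pi_{\theta\#}\mu\not\ll\mathcal H^m\}\le 18m\exp\left(-c\sqrt{\frac{\log\alpha}{\log\log\alpha}}\right). \]
\end{theorem}

The same proof bounds the high Fourier moments of fractal measures on $\gamma$, with an exponent that does not depend on $n$. The sharp exponent for the parabola is due to Orponen, Puliatti and Py\"or\"al\"a \cite{OPP}.

\begin{theorem}\label{fourier}
Let $0<\beta\le1$, $M=18/\beta$ and $\alpha=\exp(C_0(\log M)^2\log\log M)$, where $C_0$ is a suitable absolute constant. If $\nu$ is a compactly supported probability measure on $I$ with $c_\beta(\nu)<\infty$, then for all sufficiently large $p$,
\[ \int_{B(0,R)}|\widehat{\gamma_\#\nu}|^p\lesssim_{\gamma,\nu}R^{\alpha+1},\qquad R\ge1. \]
\end{theorem}

\begin{remark}
Theorem~\ref{maintheorem} has content only for large $\dim A$, so it does not improve the known bounds in $\R^3$. It is also probably not sharp. The usual lattice example, in the manner of Kaufman and Mattila \cite{KM}, limits the decay to the order $1/\dim A$. Take $\gamma(\theta)$ parallel to $(1,\theta,\dots,\theta^{n-1})$ and $m=1$. Fix $2\le k\le n$, let $N_i$ be rapidly increasing integers, and put $\delta_i=N_i^{-2(k-1)}$. Let $A$ consist of the points $(z_0,\dots,z_{k-1},0,\dots,0)\in[0,1]^n$ with $z_j$ within $\delta_i$ of $N_i^{j-k+1}\mathbb Z$ for all $i,j$. Then $\dim A\ge k/4$. The projection of $A$ is null if $\theta$ is within $\delta_i$ of $N_i^{-1}\mathbb Z$ for all $i$, and these $\theta$ form a set of dimension $1/(2k-2)$. Whether Theorem~\ref{maintheorem} holds with a negative power of $\dim A$ is not settled here.
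\end{remark}

The proof studies the entropy $f(a_0,\dots,a_{n-1})$ of the derivatives $\langle z,\gamma^{(j)}(\theta)\rangle$, where the $j$th derivative is read at precision $\delta^{a_j}$. On the plane $a_j=x-jt$, the partial derivatives of $f$ behave like densities of particles which move with speed $j$ and can slow down but never speed up. At the ``times'' $t$ for which the exceptional set branches at scale $\delta^t$, the Furstenberg set theorem of Ren and Wang \cite{RW}, which builds on Orponen and Shmerkin \cite{OS}, forces all much slower speeds to be occupied beneath each particle. These times may be separated by long gaps. The main work is to show that the slow speeds fill up regardless.

Some of the tools are borrowed. Branching functions are used as in \cite{OS,RW}, and lifting curves to their jets appears in Zahl \cite{zahl}. The particle system is a discrete-velocity version of the kinetic formulation of Lions, Perthame and Tadmor \cite{LPT}, and Lemma~\ref{averaging} is a version of the velocity averaging lemmas of \cite{GLPS,LPT}. The orthogonality argument in Lemma~\ref{singlescale} is in the spirit of \cite{falconer}.

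\section{Proof of Theorem~\ref{projmeasure} and Theorem~\ref{fourier}}

The Lebesgue measure of $E\subseteq\R$ is written $|E|$. Up to the end of the proof of Lemma~\ref{filling}, all constants are absolute and all convolutions are in the variable $x$. Let
\[ e_L(x)=L^{-1}e^{-x/L}1_{\{x\ge0\}},\qquad\text{so that}\qquad e_L*e_L=\frac xL\,e_L=e_L+L\partial_Le_L. \]

\begin{definition}\label{system}
Let $\alpha>0$, $0<\beta\le1$ and $d=\lceil2/\beta\rceil$. An \emph{$(\alpha,\beta)$-system} consists of measurable functions $\sigma_j:\R^2\to[0,1]$, $j\ge0$, which vanish for large $j$, and a measurable set $\mathcal R\subseteq(0,1)$, with the following properties.
\begin{enumerate}
\item $|\mathcal R\cap[0,t]|\ge\beta t/2$ for $0\le t\le1$.
\item If $r\in\mathcal R$ and $j\ge i+d$, then $\sigma_j(x,r)(1-\sigma_i(x,r))=0$ for a.e.\ $x$.
\item There is a sequence of smooth \emph{approximants} $\tilde\sigma_j:\R^2\to[0,1]$, converging to $\sigma_j$ a.e.\ in $\R^2$, and a.e.\ on $\R\times\{r\}$ for each $r\in\mathcal R$. They vanish when $x\le0\le t$, and satisfy
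\begin{equation}\label{kinetic}
(\partial_t+j\partial_x)\tilde\sigma_j=q_j-q_{j-1}
\end{equation}
for some smooth $q_j\ge0$ with $q_{-1}=0$. Both $\tilde\sigma_j$ and $q_j$ vanish for $j$ beyond a fixed index. Along the sequence,
\begin{equation}\label{initial}
\liminf\sum_j\int_0^y\tilde\sigma_j(x,0)\,dx\ge\alpha y,\qquad 0\le y\le1.
\end{equation}
\end{enumerate}
For such a system, put
\[ S_k(r)=\{x\in[0,1]:\sigma_j(x,r)=1\text{ for all }j\le k\}. \]
\end{definition}

By (2), for $r\in\mathcal R$,
\begin{equation}\label{under}
\sigma_j(\cdot,r)\le1_{S_k(r)}\quad\text{a.e.\ on }[0,1],\qquad j\ge k+d.
\end{equation}
Equation \eqref{kinetic} will mostly be used as follows. Let $r<r'$ belong to $\mathcal R$. Suppose that each $\Phi_j(x,t)$ is a bounded function of $x-jt$, and that for $r\le t\le r'$ these functions vanish for $x>1$ and satisfy $\Phi_j\ge\Phi_{j+1}$. Then the derivative in $t$ of $\sum_j\int\Phi_j\tilde\sigma_j\,dx$ is $\sum_j\int q_j(\Phi_j-\Phi_{j+1})\,dx\ge0$. Hence
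\begin{equation}\label{transport}
\sum_j\int\Phi_j(x,r)\sigma_j(x,r)\,dx\le\sum_j\int\Phi_j(x,r')\sigma_j(x,r')\,dx.
\end{equation}

The next three lemmas concern a fixed $(\alpha,\beta)$-system.

\begin{lemma}\label{averaging}
For an integer $l\ge1$, let $\chi_j=(1-j/l)_+$ and $\bar\sigma_l=\frac2{l+1}\sum_j\chi_j\sigma_j$. Then for $0<L<1$,
\[ l\int_0^{1/l}\int_0^1|\bar\sigma_l-\bar\sigma_l*e_L|\,dx\,dt\lesssim L^{1/6}+l^{-1/2}. \]
\end{lemma}

\begin{proof}
It suffices to treat the approximants. Put $\tau=lt$ and $v_j=j/l$, and fix a nonnegative smooth compactly supported function $\zeta(x,\tau)$ equal to $1$ on $[0,1]^2$. For $j\le l$, the functions $w_j=\zeta\tilde\sigma_j$ and $Q_j=l^{-2}\zeta q_j$ satisfy
\[ (\partial_\tau+v_j\partial_x)w_j=l(Q_j-Q_{j-1})+b_j,\qquad\|b_j\|_{L^1(dx\,d\tau)}\lesssim1. \]
Since $q_j=l\sum_{i\le j}(\partial_\tau+v_i\partial_x)\tilde\sigma_i$ is nonnegative, integration by parts gives $\|Q_j\|_1\lesssim1$. For any $\Theta>0$,
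\[ w_j(x,\tau)=\int_0^\infty e^{-s/\Theta}\big[\Theta^{-1}w_j+l(Q_j-Q_{j-1})+b_j\big](x-v_js,\tau-s)\,ds. \]
Let $w=\frac2{l+1}\sum_j\chi_jw_j$. For dyadic $h\le1$, let $\Delta_h$ be a Littlewood--Paley projection in $x$ to frequencies $|\xi|\sim1/h$, and take $\Theta=h^{3/5}$. Write $\Delta_hw=A_h+B_h$, where $A_h$ is the contribution of the terms $\Theta^{-1}w_j$. By Cauchy--Schwarz,
\begin{align*}
|\widehat{A_h}(\xi,\omega)|^2&\lesssim\Big(\frac1l\sum_{j\le l}\frac1{1+\Theta^2(\omega+v_j\xi)^2}\Big)\Big(\frac1l\sum_{j\le l}|\widehat{\Delta_hw_j}|^2\Big)\\
&\lesssim\big(h^{2/5}+l^{-1}\big)\frac1l\sum_{j\le l}|\widehat{\Delta_hw_j}|^2.
\end{align*}
To estimate $B_h$, sum by parts in $j$. The function
\[ \chi_j\Delta_hQ_j(x-v_js,\tau-s)-\chi_{j+1}\Delta_hQ_j(x-v_{j+1}s,\tau-s) \]
has $L^1$ norm $\lesssim(1+s/h)/l$. Thus $\|B_h\|_1\lesssim\Theta+\Theta^2/h\lesssim h^{1/5}$.

Choose $h_0\sim L^{5/6}$. By almost orthogonality, $\sum_{h\le h_0}\Delta_hw$ is the sum of a function with $L^2$ norm $\lesssim L^{1/6}+l^{-1/2}$ and a function with $L^1$ norm $\lesssim L^{1/6}$. The same holds after convolving with $e_L$. The remaining part of $w$ is $O(1/h_0)$-Lipschitz in $x$, so convolution with $e_L$ changes it by $O(L^{1/6})$. On $(-\infty,1]\times[0,1]$ the function $w$ equals the approximant of $\bar\sigma_l$, and the lemma follows.
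\end{proof}

In the next two lemmas, $\eta>0$ is smaller than a suitable absolute constant, and $\beta\ge\eta^{1/2}$. The first lemma finds a time at which many speeds are occupied on a set of definite size.

\begin{lemma}\label{seed}
If $\alpha\ge\eta^{-10}$, then there are $r\in\mathcal R$ and an integer $k\ge\eta^4\alpha$ such that $kr\le1$ and
\[ |S_k(r)\cap[0,y]|\ge\beta y/32-6\eta,\qquad0\le y\le1. \]
\end{lemma}

\begin{proof}
By (1), there is $r\in\mathcal R$ with $20/\alpha\le r\le80/(\alpha\beta)$. Put $l=\lfloor\eta/r\rfloor$ and $k=\lfloor\eta l\rfloor$. Then $k\ge\eta^4\alpha\ge d$. Let $N(x,t)=\sum_{j<l}\int_0^x\sigma_j(x',t)\,dx'$ and $u=\beta/4$. By \eqref{under}, $N(y,r)\le l|S_k(r)\cap[0,y]|+2\eta l$. It is therefore enough to rule out
\begin{equation}\label{seedfail}
N(y,r)/l+4\eta<uy/8.
\end{equation}

Suppose that \eqref{seedfail} holds. It then holds for the function $\tilde N$ formed from any sufficiently late approximant. Let $E(t)=|\mathcal R\cap[0,t]|-ut$, so that $E(t)\ge ut$, and define
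\[ Z_i(x,t)=\tilde N(x,t)/l+3lt-ux-(i-2l)_+E(t). \]
These functions are nonincreasing in $i$. For $x,t\ge0$, equation \eqref{kinetic} gives
\begin{equation}\label{Nderiv}
(\partial_t+i\partial_x)\tilde N=\sum_{j<l}(i-j)\tilde\sigma_j+\int_0^xq_{l-1}.
\end{equation}
For $i\le2l$, it follows that $(\partial_t+i\partial_x)Z_i\ge-l+3l-2lu\ge0$. For $i>2l$ and a.e.\ $t$,
\begin{align*}
(\partial_t+i\partial_x)Z_i&\ge\frac{i-l}l\sum_{j<l}\tilde\sigma_j+3l-2lu-(i-2l)1_{\mathcal R}(t)\\
&\ge-1_{\mathcal R}(t)\,\frac il\sum_{j<l}(1-\tilde\sigma_j).
\end{align*}
Taking $i=0$ in \eqref{Nderiv} also gives $\tilde N(x,t)\le\tilde N(y,r)+l^2r$ on $[0,y]\times[0,r]$. On this rectangle, therefore,
\begin{equation}\label{Zupper}
Z_i(x,t)<u\big(y/8-x-(i-2l)_+t\big).
\end{equation}

Let $\Psi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-uy/4]$ and to $1$ on $[-uy/8,\infty)$. Consider
\[ H(t)=\sum_i\int_0^y\Psi(Z_i)\tilde\sigma_i\,dx. \]
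The integrands vanish at $x=0$, and at $x=y$ by \eqref{Zupper}. When $H$ is differentiated, the terms involving $q_i$ are nonnegative, as in the proof of \eqref{transport}. The remaining terms are bounded below by a fixed multiple of
\[ -1_{\mathcal R}(t)\sum_{i>2l}\sum_{j<l}\int_0^y\tilde\sigma_i(1-\tilde\sigma_j)\,dx. \]
By (2), the integral of this over $[0,r]$ tends to zero along the sequence of approximants. Hence $H(r)\ge H(0)-o(1)$.

Since $Z_i(x,0)\ge-ux$, \eqref{initial} gives $H(0)\ge\alpha y/8-o(1)$. By \eqref{Zupper}, only indices $i\le2l+1/r$ contribute to $H(r)$. So $H(r)\le2y/r\le\alpha y/10$, which is a contradiction.
\end{proof}

The second lemma compares the occupied sets at two times in $\mathcal R$.

\begin{lemma}\label{step}
Let $\ell=\eta^{18}$. Suppose that $r\in\mathcal R$, and that $k\ge\eta^{-50}$ is an integer with $kr\le1$. Then there are $r'\in\mathcal R$ and an integer $k'\ge\eta^{42}k$ with $k'r'\le1$, such that $p=1_{S_k(r)}$ and $p'=1_{S_{k'}(r')}$ have the following properties. For $\ell\le L\le1$,
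\begin{equation}\label{stepa}
p'*e_L\ge\max\{p*e_L,\ p*e_L*e_L\}-\eta\qquad\text{on }[0,1].
\end{equation}
For $0\le x\le y\le1$,
\begin{equation}\label{stepb}
\int_x^y(p'-p)\ge-\eta,
\end{equation}
and
\begin{equation}\label{stepc}
\int_0^y|p'-p'*e_\ell|\le2\int_0^y(p'-p)+C\eta.
\end{equation}
\end{lemma}

\begin{proof}
Put $t_0=8/(\beta k)$, $l=\lfloor\eta/t_0\rfloor$ and $k'=\lfloor\eta^{40}/t_0\rfloor$. Then $\eta^{-6}\le l\le k$ and $k'\ge\eta^{42}k\ge d$. By (1), the set $\mathcal R\cap[2/k,t_0]\subseteq[0,1/l]$ has measure at least $2/k\ge\eta^2/l$. By Lemma~\ref{averaging}, it contains a time $r'$ at which
\begin{equation}\label{smooth}
\int_0^1|\bar\sigma_l-\bar\sigma_l*e_\ell|(x,r')\,dx\lesssim\eta^{-2}(\ell^{1/6}+l^{-1/2})\lesssim\eta.
\end{equation}
Let $T=r'-r$, so that $1/k\le T\le t_0$. For $y\in[0,1]$ and $L>0$, set
\begin{align*}
\Phi_j(x,t)&=e^{-jT/L}e_L\big(y-x-j(r'-t)\big)\\
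&=e^{-j(t-r)/L}e_L(y-x)1_{\{j(r'-t)\le y-x\}}.
\end{align*}
These functions are admissible in \eqref{transport}. Since $kT\ge1$, for $0\le x\le y$ at least $(y-x)/T$ indices $j\le k$ satisfy $jT\le y-x$. The left side of \eqref{transport} is therefore at least $(L/T)\,p*e_L*e_L(y)$. By \eqref{under}, the right side is at most $(1+L/T)\,p'*e_L(y)+k'+d$. Hence
\[ p*e_L*e_L(y)\le p'*e_L(y)+3\eta^{40}/L. \]

Next use the same $\Phi_j$ for $j\le l'=\lfloor\eta^{20}/t_0\rfloor$, and $\Phi_j=0$ for $j>l'$. Each of the $l'+1$ terms on the left of \eqref{transport} is at least $p*e_L(y)-\eta^{20}/L$. The right side is at most $(l'+1)\,p'*e_L(y)+k'+d$. Hence
\begin{equation}\label{monotone}
p*e_L(y)\le p'*e_L(y)+\eta^{20}/L+2\eta^{20}.
\end{equation}
These two inequalities give \eqref{stepa}. Convolving $p$ or $p'$ with $e_L$ changes its integral over an interval by $O(L)$, so integrating \eqref{monotone} with $L=\eta^{10}$ gives \eqref{stepb}.

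Finally, apply \eqref{transport} to $\Phi_j=\chi_j1_{\{x+j(r'-t)\le y\}}$. Since $\sum_j\chi_j=(l+1)/2$ and $lT\le\eta$,
\[ \int_0^y\bar\sigma_l(x,r')\,dx\ge\int_0^yp-\eta. \]
By \eqref{under}, $\bar\sigma_l(\cdot,r')\le p'+\eta$ a.e.\ on $[0,1]$. Consequently
\[ \int_0^y|p'-\bar\sigma_l(\cdot,r')|\le\int_0^y(p'-p)+3\eta. \]
On functions supported in $[0,\infty)$, convolution with $e_\ell$ does not increase the norm in $L^1[0,y]$. So \eqref{stepc} follows from \eqref{smooth}.
\end{proof}

\begin{lemma}\label{filling}
There is an absolute constant $C_0\ge1$ such that the following holds. Suppose that $M\ge18$, $\beta\ge1/M$ and
\begin{equation}\label{alphalarge}
\alpha\ge\exp\big(C_0(\log M)^2\log\log M\big).
\end{equation}
Then every $(\alpha,\beta)$-system has $|S_k(r)|\ge1-M^{-2}$ for some $r\in\mathcal R$ and $k\ge M$.
\end{lemma}

\begin{proof}
Let $\eta=M^{-D}$, where $D$ is a large absolute constant to be chosen after all other constants except $C_0$. Put $\Lambda=\log(1/\eta)$ and $N=\lceil C_2\Lambda\log\Lambda\rceil$, with $C_2$ large. If $C_0$ is large, then $\eta^4\alpha\ge\eta^{-42N-50}$. Lemma~\ref{seed}, followed by $N$ applications of Lemma~\ref{step}, therefore produces functions $p_i=1_{S_{k_i}(r_i)}$ with $k_i\ge\eta^{-50}$, for $0\le i\le N$. Write
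\[ W_i(y)=\int_0^yp_i,\qquad P^i_L=p_i*e_L. \]
The density of $p_i$ will first be raised to an absolute constant, and then nearly to $1$.

\emph{Claim.} There are absolute constants $\lambda_0>0$ and $C_1$ with the following property. Suppose that $\eta\le\lambda\le\lambda_0$, $b\ge\eta^{1/2}$, and $W_i(y)\ge\lambda y-b$ on $[0,1]$. Let $\varepsilon=\log(1/\lambda)/(1000\Lambda)$. Then
\begin{equation}\label{increment}
W_{i+1}(y)\ge(1+\varepsilon)\lambda y-(1+C_1\varepsilon)b-\eta,\qquad0\le y\le1.
\end{equation}

To prove the claim, fix $y$ and let $\Gamma=W_{i+1}(y)-W_i(y)+\eta$. By \eqref{stepb}, $\Gamma\ge0$. If \eqref{increment} fails, then
\[ \lambda y>C_1b,\qquad\Gamma<\varepsilon\lambda y,\qquad W_i(y)\le3\lambda y. \]
By \eqref{stepb} again, $W_{i+1}-W_i\le\Gamma$ on $[0,y]$. So for every $L$,
\begin{equation}\label{growth}
\int_0^y(P^{i+1}_L-P^i_L)=\big((W_{i+1}-W_i)*e_L\big)(y)\le\Gamma.
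\end{equation}
By \eqref{stepa}, the positive part of $L\partial_LP^i_L$ is at most $P_L^{i+1}-P^i_L+\eta$ for $\ell\le L\le1$. Let $P^*=\sup_{\ell\le L\le1}P^i_L$. Integrating with respect to $dL/L$, and using $\Lambda\eta\le b\le\lambda y$, gives
\begin{equation}\label{maxupper}
\int_0^yP^*\le W_i(y)+18\Lambda(\Gamma+\eta)\le\big(21+0.018\log(1/\lambda)\big)\lambda y.
\end{equation}

For a lower bound, combine \eqref{stepa}, \eqref{stepc} and \eqref{growth} to get
\[ \int_0^y|p_{i+1}-P^i_\ell|\le3\Gamma+C\eta\le\lambda y/16, \]
if $C_1$ is large. Also $W_{i+1}(y/2)\ge\lambda y/2-b-\eta\ge3\lambda y/8$. Hence there is a set $E\subseteq[0,y/2]$ with $|E|=\lambda y/4$ on which $P^i_\ell\ge1/2$.

Let $\mathcal Mh(x)=\sup_{s>0}s^{-1}\int_{x-s}^xh$. Since $(s^{-1}1_{[0,s]})*e_\ell\le e\cdot e_{\max\{s,\ell\}}$, it follows that $\mathcal M1_E\le2eP^*$ on $[0,1]$. By the rising sun lemma, $|\{\mathcal M1_E>v\}|=|E|/v$ for $0<v<1$. This set lies in $[0,y]$ if $v\ge\lambda/2$. Therefore
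\[ \int_0^yP^*\ge\frac{\lambda y}{8e}\log(1/\lambda). \]
For small $\lambda_0$ this contradicts \eqref{maxupper}, and the claim is proved.

Iterate the claim, starting from $\lambda=\beta/32$ and $b=\eta^{1/2}$, until $\lambda\ge\lambda_0$. Each step multiplies $\log(1/\lambda)$ by at most $1-1/(2000\Lambda)$, so this takes $N_1\lesssim\Lambda\log\Lambda$ steps. The product of the factors $1+C_1\varepsilon\le(1+\varepsilon)^{C_1}$ is at most $(32M)^{C_1}$. Thus, if $D$ is large,
\[ W_{N_1}(y)\ge\lambda_0y-\eta^{1/4},\qquad0\le y\le1. \]
Put $x_0=2\eta^{1/4}/\lambda_0$ and $c_1=\lambda_0/(8e^2)$. For each $x\in[x_0,1]$, the scale $L\in(x/2,x]$ of the form $2^j\ell$ satisfies
\begin{equation}\label{coarse}
P_L^{N_1}(x)\ge e^{-2}W_{N_1}(x)/x\ge4c_1.
\end{equation}

This lower bound can be passed down to the scale $\ell$. Let $e_L^{*j}$ denote the $j$-fold convolution power. Iterating \eqref{stepa} shows that $P^{i+s}_L\ge p_i*e_L^{*(j+1)}-s\eta$ on $[0,1]$ whenever $0\le j\le s$. Taking Laplace transforms shows that
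\[ e_{2L}=\sum_{j\ge0}2^{-j-1}e_L^{*(j+1)}. \]
Hence
\[ P_L^{i+s}\ge P^i_{2L}-2^{-s}-s\eta\qquad\text{on }[0,1]. \]
Take $s=\lceil C\log\Lambda\rceil$ with $C$ large. Starting from \eqref{coarse}, at most $26\Lambda$ halvings reach the scale $\ell$, with a total loss of at most $c_1$. After that, \eqref{stepa} loses at most $N\eta\le c_1$. So there is $N_2\lesssim\Lambda\log\Lambda$ such that
\[ P^i_\ell\ge2c_1\quad\text{on }[x_0,1],\qquad N_2\le i\le N. \]

Let $h_i=1-W_i(1)$. For $N_2\le i<N$, \eqref{stepc} with $y=1$ gives
\[ 2c_1(h_{i+1}-x_0)\le2(h_i-h_{i+1})+C\eta. \]
Thus $h_{i+1}\le h_i/(1+c_1)+C\eta^{1/4}$. If $C_2$ is large, then $h_N\lesssim\eta^{1/4}$, and this proves the lemma once $D$ is large.
\end{proof}

It remains to connect these systems with projections. From now on $I$ is compact and sufficiently short, and constants may depend on $\gamma$, $m$, $\alpha$ and $\beta$. Write
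\[ J_i(\theta,z)=\langle z,\gamma^{(i)}(\theta)\rangle,\qquad0\le i\le n. \]
The $\delta$-covering number of a set $E$ is $|E|_\delta$, and the sections of $G\subseteq I\times\R^n$ are $G_\theta=\{z:(\theta,z)\in G\}$. A probability measure is \emph{$(\delta,s,C)$-Frostman} if every ball of radius $\rho\ge\delta$ has mass at most $C\rho^s$.

\begin{lemma}\label{limit}
Let $1\le K\le n$. For each $\delta$ in a sequence tending to zero, let $\mu$ be a $(\delta,\alpha,\delta^{-o(1)})$-Frostman measure on the unit ball, and let $\nu$ be a $(\delta,\beta,\delta^{-o(1)})$-Frostman measure on $I$. Let $G$ be a compact set with $(\nu\times\mu)(G)=\delta^{o(1)}$, and suppose that, uniformly in $\theta$,
\[ \big|\{(J_i(\theta,z))_{i<K}:z\in G_\theta\}\big|_\delta\le\delta^{-\kappa-o(1)}. \]
Then there is an $(\alpha,\beta)$-system with $\sum_{j<K}\int_0^1\sigma_j(x,r)\,dx\le\kappa$ for all $r\in\mathcal R$.
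\end{lemma}

\begin{proof}
Coordinates of $a\in\R^n$ are indexed by $0,\dots,n-1$. The standard basis is $\mathbf e_i$, and $\one=(1,\dots,1)$.

\emph{Step 1: branching functions.} Define
\[ B_\theta(z,a)=\{z':|J_i(\theta,z'-z)|\le\delta^{a_i}\text{ for }0\le i<n\}. \]
Outside a set of $(\nu\times\mu)$-measure $O(\delta)$, each of the quantities
\begin{equation}\label{logs}
\frac{\log\mu(B_\theta(z,a))}{\log\delta},\qquad\frac{\log\nu(B(\theta,\delta^r))}{\log\delta}
\end{equation}
is bounded in terms of $a$ or $r$. For finitely many rational $a$ and $r$, these quantities can be made constant to any fixed accuracy on a fixed proportion of $G$. Let the number of points and the accuracy increase slowly, and pass to a subsequence. After shrinking $G$, which remains compact and of measure $\delta^{o(1)}$, the quantities \eqref{logs} converge uniformly on $G$ to numbers $f(a)$ and $g(r)$, for all rational $a$ and $r$.

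Let $\mathcal P_\theta(a)$ be the partition of $\R^n$ obtained by placing each $J_i(\theta,z)$ in a dyadic interval with length in $(\delta^{a_i}/2,\delta^{a_i}]$. Let $P$ be the cell containing $z$, so that $P\subseteq B_\theta(z,a)\subseteq5P$. Fix $\epsilon>0$. By bounded overlap, outside a subset of $G$ of measure $O(\delta^\epsilon)$,
\[ \mu(G_\theta)\ge\delta^\epsilon,\qquad\mu(G_\theta\cap P)\ge\delta^\epsilon\mu(5P). \]
Only $\delta^{-O(1)}$ cells meet the unit ball. So if $(\theta,z)$ has the law of $\nu\times\mu$ conditioned on $G$, then
\[ f(a)=\lim\frac{H(P\mid\theta)}{\log(1/\delta)}, \]
where $H$ is conditional Shannon entropy. It follows that $f$ is nondecreasing and $1$-Lipschitz in each variable, and submodular:
\[ f(a\vee a')+f(a\wedge a')\le f(a)+f(a'). \]
Similarly, $g$ is nondecreasing and $1$-Lipschitz. Extend both functions by continuity. By monotonicity, the convergence in \eqref{logs} is locally uniform in $a$ and $r$. In particular, dilating a box or an interval by a constant does not affect the limit.

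The function $f$ is independent of $a_i$ when $a_i\le0$, and $f(0)=g(0)=0$. The hypotheses give
\begin{equation}\label{fbounds}
f(y\one)\ge\alpha y,\quad g(y)\ge\beta y\quad(0\le y\le1),\qquad f(\mathbf e_0+\dots+\mathbf e_{K-1})\le\kappa.
\end{equation}

\emph{Step 2: a differential inequality.} Suppose that $a_0>\dots>a_{n-1}$, and that $r=a_k-a_{k+1}<1$ is strictly the largest of the differences $a_i-a_{i+1}$. Suppose also that $f$ is differentiable at $a$ with $\partial_{k+1}f(a)>0$, and that $g'(r)$ exists and is positive. It will be shown that
\begin{equation}\label{local}
\partial_kf(a)\ge\min\{1,\ \partial_{k+1}f(a)+g'(r)\}.
\end{equation}

The vector $w(\theta)=(\delta^{-a_i}J_i(\theta,z))_{i<n}$ satisfies $|w'|\lesssim\delta^{-r}|w|$; for its last coordinate this follows from nondegeneracy. By Gr\"onwall's inequality, $B_\theta(z,a)$ changes by at most a constant dilation as $\theta$ ranges over an interval of length $\delta^r$.

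Divide $I$ into intervals $U$ of length $\delta^r$, with left endpoints $\theta_U$. For each $U$, tile $\R^n$ by translates $Q$ of $B_{\theta_U}(0,a)$. Fix a large constant $C$. By bounded overlap, some pair satisfies
\[ (\nu\times\mu)(G\cap(U\times Q))\ge\delta^{o(1)}\nu(3U)\mu(CQ)>0. \]
For this pair, $\nu(3U)=\delta^{g(r)+o(1)}$ and $\mu(CQ)=\delta^{f(a)+o(1)}$. Let $z_0$ be the centre of $Q$, and put
\[ \vartheta=\frac{\theta-\theta_U}{\delta^r},\qquad X(z)=\left(\frac{J_k(\theta_U,z-z_0)}{\delta^{a_k}},\frac{J_{k+1}(\theta_U,z-z_0)}{\delta^{a_{k+1}}}\right). \]
Fix a small $h>0$ and let $\Delta=\delta^h$. Since $r$ is strictly the largest difference, Taylor's theorem gives, on $U\times Q$,
\begin{equation}\label{taylor}
\begin{aligned}
\delta^{-a_k}J_k(\theta,z-z_0)&=X_1+\vartheta X_2+O(\Delta),\\
\delta^{-a_{k+1}}J_{k+1}(\theta,z-z_0)&=X_2+O(\Delta).
\end{aligned}
\end{equation}

Restrict $\nu/\nu(3U)$ and $\mu/\mu(CQ)$ to the two coordinate projections of $G\cap(U\times Q)$. Let $\nu'$ and $\mu'$ be the images of these measures under $\vartheta$ and $X$. The image of $G\cap(U\times Q)$ has $(\nu'\times\mu')$-measure $\delta^{o(1)}$.

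Let $0\le y\le h$. By \eqref{taylor}, if a disc of radius $\delta^y$ has positive $\mu'$-mass, then its preimage in $Q$ lies in a constant dilate of $B_\theta(z,a+y(\mathbf e_k+\mathbf e_{k+1}))$ for some $(\theta,z)\in G$. Its mass is therefore at most
\[ \delta^{f(a+y(\mathbf e_k+\mathbf e_{k+1}))-f(a)-o(1)}. \]
Likewise, an interval of length $\delta^y$ has $\nu'$-mass at most $\delta^{g(r+y)-g(r)-o(1)}$. Given any $\epsilon>0$, it follows that for small $h$, and then small $\delta$, the hypotheses of Theorem~\ref{renwang} hold with
\[ s=\partial_kf(a)+\partial_{k+1}f(a),\qquad u=g'(r). \]

Now fix $\theta\in U$, and take points $z\in G_\theta\cap Q$ whose values $X_1+\vartheta X_2$ are separated by a large multiple of $\Delta$. By \eqref{taylor}, the boxes $B_\theta(z,a+h\mathbf e_k)$ are disjoint, and they lie in $CQ$. So there are at most
\[ \delta^{f(a)-f(a+h\mathbf e_k)-o(1)} \]
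such points. Comparing this with Theorem~\ref{renwang} and letting $h\to0$ gives $\partial_kf(a)\ge\min\{s,(s+u)/2,1\}$. Since $\partial_kf(a)<s$, this is \eqref{local}.

\emph{Step 3: the kinetic equation.} Put $a(x,t)=(x-jt)_{0\le j<n}$. Let $f_h=f*\phi_h$, where $\phi_h$ is a smooth probability density supported in $[0,h]^n$. By submodularity, $m_{ij}=-\partial_i\partial_jf_h\ge0$ for $i\ne j$. The chain rule and the symmetry of $m_{ij}$ show that the functions
\[ \tilde\sigma_j=\partial_jf_h(a(x,t)),\qquad q_l=\sum_{i\le l<j}(j-i)m_{ij}(a(x,t)) \]
satisfy \eqref{kinetic}. Set them equal to zero for indices at least $n$. Moreover $0\le\tilde\sigma_j\le1$, and $\tilde\sigma_j$ vanishes when $x\le0\le t$. Condition \eqref{initial} holds as $h\to0$, by \eqref{fbounds}.

Equation \eqref{kinetic} also holds with $a(x,t)$ replaced by $a(x,t)-\xi$, for any $\xi\in\R^n$. Summing it over $j\le l$ and integrating over a rectangle $\Omega$ gives
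\[ \int_\Omega m_{ij}(a(x,t)-\xi)\,dx\,dt\lesssim_\Omega1,\qquad i\ne j, \]
uniformly in $h$ and $\xi$. Since the $j$th coordinate of $\xi-\xi_j\one$ is zero, the map
\[ \xi\longmapsto\partial_jf_h\big(a(\cdot,\cdot)-\xi+\xi_j\one\big)\in L^1(\Omega) \]
is therefore Lipschitz, uniformly in $h$. Letting $h\to0$, the same holds with $f$ in place of $f_h$, for $\xi$ in a set of full measure. These functions thus have a limit $\sigma_j$ in $L^1_{\mathrm{loc}}$ as $\xi\to0$ through that set. Adding $\xi_j\one$ only translates $x$, so
\begin{equation}\label{trace}
\partial_jf(a(\cdot,\cdot)-\xi)\to\sigma_j\qquad\text{in }L^1_{\mathrm{loc}}.
\end{equation}
Averaging against $\phi_h$ shows that $\tilde\sigma_j\to\sigma_j$ in $L^1_{\mathrm{loc}}$. Choose a sequence $h\to0$ along which the convergence holds a.e.

Fix $k$, and let $\xi\to0$ inside the open cone where $\xi_{k+1}-\xi_k$ is strictly the largest of the differences $\xi_{i+1}-\xi_i$. By Rademacher's theorem and Fubini's theorem, $\xi$ can be chosen so that $f$ is differentiable at $a(x,t)-\xi$ for a.e.\ $(x,t)$. Also $g'(\cdot+\xi_{k+1}-\xi_k)\to g'$ in $L^1_{\mathrm{loc}}$. Passing to a.e.\ convergent subsequences in \eqref{local} and \eqref{trace} shows that, for a.e.\ $(x,t)$ with $0<t<1$ and $g'(t)>0$,
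\[ \sigma_{k+1}(x,t)>0\quad\Longrightarrow\quad\sigma_k(x,t)\ge\min\{1,\sigma_{k+1}(x,t)+g'(t)\}. \]

Let $\mathcal R$ be the set $\{t\in(0,1):g'(t)\ge\beta/2\}$, with a suitable null set removed. Then (3) holds, and (2) follows by iterating the last implication. Property (1) holds because
\[ \beta t\le g(t)\le|\mathcal R\cap[0,t]|+\beta t/2. \]
Finally, $\partial_jf_h$ is nonincreasing in the other variables. For $r\ge0$, replacing the coordinates of index at least $K$ by large negative numbers therefore gives
\[ \sum_{j<K}\int_0^1\tilde\sigma_j(x,r)\,dx\le f(\mathbf e_0+\dots+\mathbf e_{K-1})\le\kappa. \qedhere \]
\end{proof}

\begin{lemma}\label{singlescale}
Let $0<\beta\le1$ and $M=18m/\beta$, and suppose that $\alpha\le n$ satisfies \eqref{alphalarge}. There is $\epsilon>0$ such that the following holds for all $0<\delta<\epsilon$. Let $\mu$ be $(\delta,\alpha,\delta^{-\epsilon})$-Frostman on the unit ball, and let $\nu$ be $(\delta,\beta,\delta^{-\epsilon})$-Frostman on $I$. Let $F_\theta(z)=h_\theta(\pi_\theta z)$ be jointly Borel, where $h_\theta:V_\theta\to\mathbb C$ is continuous, $|h_\theta|\le1$, and $\widehat{h_\theta}$ is supported in $\{1/2\le\delta|\xi|\le2\}$. Then
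\begin{equation}\label{decay}
\int\left|\int F_\theta(z)\,d\nu(\theta)\right|d\mu(z)\le\delta^\epsilon.
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there is a sequence $\delta\to0$ along which the Frostman constants are $\delta^{-o(1)}$ and the left side of \eqref{decay} is $\lambda=\delta^{o(1)}$. Put $\rho=\beta/(8m)$ and $K=m+\lceil2/\rho\rceil$, so that $2m\le K\le M\le n$.

Partition $I$ into intervals $U$ of length $\sim\delta^\rho$, and discard those with $\nu(U)<\delta^{2\rho}$. Their total mass is $O(\delta^\rho)$. For the others, let $F_U=\nu(U)^{-1}\int_UF_\theta\,d\nu(\theta)$. There is a compact set
\[ G\subseteq\bigcup_UU\times\{z:|z|\le1,\ |F_U(z)|\ge\lambda/2\} \]
with $(\nu\times\mu)(G)=\delta^{o(1)}$.

Consider the divided differences of $\gamma$ of orders $0,\dots,2m-1$ at the nodes $\theta$ and $\theta'$, each repeated $m$ times. Since $I$ is short, they are uniformly linearly independent. Each is a combination of $\gamma^{(i)}(\theta)$ and $\gamma^{(i)}(\theta')$, $i<m$, with coefficients $O(|\theta-\theta'|^{1-2m})$. The matrix with these latter $2m$ vectors as columns therefore has least singular value $\gtrsim|\theta-\theta'|^{2m-1}$. In particular, unit vectors in $V_\theta$ have distance $\gtrsim|\theta-\theta'|^{2m-1}$ from $V_{\theta'}$.

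Let $\varphi$ be a Schwartz function with compact Fourier support and $|\varphi|\ge1$ on a large ball $B$. Then $\varphi F_\theta$ and $\varphi F_{\theta'}$ are orthogonal unless $|\theta-\theta'|\lesssim\delta^{1/(2m-1)}$. Hence
\begin{equation}\label{ltwo}
\int_B|F_U|^2\le\nu(U)^{-1}\delta^{\beta/(2m)-o(1)}\le\delta^{2\rho-o(1)}.
\end{equation}

Let $\theta\in U$ and $|w|\lesssim1$. Since $\rho(K-m)\ge2$, Bernstein's inequality and Taylor's theorem give
\[ |F_U(z+w)-F_U(z)|\lesssim\delta^{-1}\sup_{\theta'\in U}|\pi_{\theta'}w|\lesssim\delta^{-1}\max_{i<K}|J_i(\theta,w)|+\delta. \]
So for $z\in G_\theta$, the inequality $|F_U|\ge\lambda/4$ holds on a box about $z$ which has width $\sim\lambda\delta$ in the coordinates $J_i(\theta,\cdot)$ with $i<K$, and width $1$ in the others. By \eqref{ltwo}, the hypothesis of Lemma~\ref{limit} holds with $\kappa=K-2\rho$.

Apply Lemma~\ref{filling} to the resulting system. This gives $K(1-M^{-2})\le K-2\rho$, and hence $2\rho\le1/M$. But $2\rho=9/(2M)$, which is a contradiction.
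\end{proof}

\begin{proof}[Proof of Theorem~\ref{projmeasure}]
By countable stability, assume that $I$ is short and compact, and that $\mu$ is a probability measure on the unit ball. In particular $\alpha\le n$. Put
\[ M=\exp\big(c\sqrt{\log\alpha/\log\log\alpha}\big),\qquad\beta=18m/M. \]
If $\beta\ge1$ there is nothing to prove. Otherwise $M\ge18$, and \eqref{alphalarge} holds provided that the absolute constant $c$ is small.

Write $\pi_{\theta\#}\mu=\sum_{j\ge0}\mu_{\theta,j}$ for a radial Littlewood--Paley decomposition on $V_\theta$. The measure $\pi_{\theta\#}\mu$ is absolutely continuous exactly when the partial sums are Cauchy in $L^1(V_\theta)$. This shows that the exceptional set is Borel. If its dimension exceeds $\beta$, then it carries a probability measure $\nu$ with $c_\beta(\nu)<\infty$.

For $j\ge1$, let $h_\theta$ be the $j$th Littlewood--Paley projection of $\operatorname{sgn}\mu_{\theta,j}$. Then $|h_\theta|\lesssim1$ and
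\[ \|\mu_{\theta,j}\|_{L^1(V_\theta)}=\int h_\theta(\pi_\theta z)\,d\mu(z). \]
Lemma~\ref{singlescale} with $\delta=2^{-j}$ gives $\int\|\mu_{\theta,j}\|_1\,d\nu(\theta)\lesssim2^{-j\epsilon}$ for large $j$. Thus $\sum_j\|\mu_{\theta,j}\|_1<\infty$ for $\nu$-a.e.\ $\theta$. For these $\theta$ the measure $\pi_{\theta\#}\mu$ is absolutely continuous, contradicting the choice of $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fourier}]
The estimate is trivial if $\alpha>n$, so assume that $\alpha\le n$. By splitting $\nu$ into finitely many pieces, assume also that $I$ is short. Take $\epsilon$ from Lemma~\ref{singlescale} with $m=1$. Let $X$ be a maximal $1$-separated subset of
\[ \{x\in B(0,R):|\widehat{\gamma_\#\nu}(x)|\ge R^{-\epsilon/(2n)}\}. \]
Suppose that $\#X\ge R^{\alpha+1}$. Among balls $B(x_0,\rho)$ with $1\le\rho\le R$, choose one for which $\rho^{-\alpha}\#(X\cap B(x_0,\rho))$ is within a factor of $2$ of its supremum. This ratio is at least $R/2$, so $\rho\gtrsim R^{1/n}$.

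Let $\mu$ be the uniform probability measure on $\rho^{-1}(X\cap B(x_0,\rho)-x_0)$. By the choice of the ball, $\mu$ is $(\rho^{-1},\alpha,2)$-Frostman. Lemma~\ref{singlescale}, applied to $F_\theta(z)=e^{-2\pi i\langle x_0+\rho z,\gamma(\theta)\rangle}$, gives $R^{-\epsilon/(2n)}\le\rho^{-\epsilon}$. This is false for large $R$. Hence $\#X\lesssim R^{\alpha+1}$, and
\[ \int_{B(0,R)}|\widehat{\gamma_\#\nu}|^p\lesssim R^{\alpha+1}+R^{n-p\epsilon/(2n)}. \]
The theorem follows for $p\ge2n^2/\epsilon$.
\end{proof}

\appendix
\section{The planar projection estimate}

The statement below is the discretised Furstenberg set theorem \cite[Theorem~4.1]{RW}, in the case where all points draw their directions from one set. The formulation with measures follows from the one with sets by the standard dyadic pigeonholing of the masses of squares and intervals.

\begin{theorem}[Ren--Wang]\label{renwang}
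Let $0<u\le1$, $0<s\le2$ and $v<\min\{s,(s+u)/2,1\}$. There is $\epsilon>0$ such that the following holds for all sufficiently small $\Delta>0$. Let $\nu'$ and $\mu'$ be Borel measures of mass at most $1$ on $[0,1]$ and $[-1,1]^2$ respectively, with
\[ \nu'(B(\vartheta,\rho))\le\Delta^{-\epsilon}\rho^u,\qquad\mu'(B(X,\rho))\le\Delta^{-\epsilon}\rho^s, \]
for all $\vartheta$, all $X$ and all $\Delta\le\rho\le1$. If $(\nu'\times\mu')(G')\ge\Delta^\epsilon$, then for some $\vartheta$,
\[ \big|\{X_1+\vartheta X_2:(\vartheta,X)\in G'\}\big|_\Delta\ge\Delta^{-v}. \]
\end{theorem}

\begin{thebibliography}{99}

\bibitem{falconer}
Falconer,~K.~J.: Hausdorff dimension and the exceptional set of projections.
\newblock Mathematika \textbf{29}, 109--115 (1982)

\bibitem{FO}
F\"assler,~K., Orponen,~T.: On restricted families of projections in $\R^3$.
\newblock Proc.~London Math.~Soc. (3) \textbf{109}, 353--381 (2014)

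\bibitem{GGGHMW}
Gan,~S., Guo,~S., Guth,~L., Harris,~T.~L.~J., Maldague,~D., Wang,~H.: On restricted projections to planes in $\R^3$.
\newblock arXiv:2207.13844 (2022)

\bibitem{GGW}
Gan,~S., Guo,~S., Wang,~H.: A restricted projection problem for fractal sets in $\R^n$.
\newblock arXiv:2211.09508 (2022)

\bibitem{GGM}
Gan,~S., Guth,~L., Maldague,~D.: An exceptional set estimate for restricted projections to lines in $\R^3$.
\newblock arXiv:2209.15152 (2022)

\bibitem{GLPS}
Golse,~F., Lions,~P.-L., Perthame,~B., Sentis,~R.: Regularity of the moments of the solution of a transport equation.
\newblock J.~Funct.~Anal. \textbf{76}, 110--125 (1988)

\bibitem{harris}
Harris,~T.~L.~J.: Length of sets under restricted families of projections onto lines.
\newblock arXiv:2208.06896 (2022)

\bibitem{harris2}
Harris,~T.~L.~J.: Exceptional sets for length under restricted families of projections onto lines in $\R^3$.
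\newblock arXiv:2408.04885 (2024)

\bibitem{KOV}
K\"aenm\"aki,~A., Orponen,~T., Venieri,~L.: A Marstrand-type restricted projection theorem in $\R^3$.
\newblock arXiv:1708.04859 (2017)

\bibitem{KM}
Kaufman,~R., Mattila,~P.: Hausdorff dimension and exceptional sets of linear transformations.
\newblock Ann.~Acad.~Sci.~Fenn. Ser.~A~I Math. \textbf{1}, 387--392 (1975)

\bibitem{LPT}
Lions,~P.-L., Perthame,~B., Tadmor,~E.: A kinetic formulation of multidimensional scalar conservation laws and related equations.
\newblock J.~Amer.~Math.~Soc. \textbf{7}, 169--191 (1994)

\bibitem{OPP}
Orponen,~T., Puliatti,~C., Py\"or\"al\"a,~A.: On Fourier transforms of fractal measures on the parabola.
\newblock arXiv:2401.17867 (2024)

\bibitem{OS}
Orponen,~T., Shmerkin,~P.: Projections, Furstenberg sets, and the $ABC$ sum-product problem.
\newblock arXiv:2301.10199 (2023)

\bibitem{PYZ}
Pramanik,~M., Yang,~T., Zahl,~J.: A Furstenberg-type problem for circles, and a Kaufman-type restricted projection theorem in $\R^3$.
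\newblock arXiv:2207.02259 (2022)

\bibitem{RW}
Ren,~K., Wang,~H.: Furstenberg sets estimate in the plane.
\newblock arXiv:2308.08819 (2023)

\bibitem{xie}
Xie,~X.: Falconer estimate for circular and cinematic Furstenberg problem.
\newblock arXiv:2610.35213 (2026)

\bibitem{zahl}
Zahl,~J.: On maximal functions associated to families of curves in the plane.
\newblock arXiv:2307.05894 (2023)

\end{thebibliography}
\end{document}
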